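\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\ri}{\mathcal{O}}
\newcommand{\mi}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\range}[2]{\langle #1,\, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Lucarelli's paving theorem]{A short proof of Lucarelli's paving theorem for split affine Springer fibers in $PGL(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E67; 14M15}

\begin{abstract}
This paper gives a short proof that Lucarelli's non-standard pavings of the
affine Grassmannian of $PGL(3)$ induce affine pavings of the split affine
Springer fibers. One triangular basis describes every cell, and one change of
variables turns the fixed point set in a cell into a coordinate subspace.
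\end{abstract}

\maketitle
\section*{}

Fix an arbitrary field $k$. Put $\ri = k[[\pi]]$, $\mi = \pi\ri$, and
$F = k((\pi))$, and let $v$ be the valuation on $F$. We work in the affine
Grassmannian $X = PGL_{3}(F)/PGL_{3}(\ri)$.

Take $\gamma = \operatorname{diag}(u_{1},u_{2},u_{3})$ with distinct
$u_{i} \in \ri^{\times}$. Its fixed point set $X^{\gamma}$ is an affine Springer
fiber in the sense of Kazhdan and Lusztig \cite{KL88}. The two smallest of the
three numbers $r_{il} = v(u_{i} - u_{l})$ agree, so we may number the coordinates
in such a way that
\[ r_{12} = r_{13} = m, \qquad r_{23} = n, \qquad 0 \le m \le n. \]

For each integer $a \ge 0$, Lucarelli \cite{Luc03} defined a decomposition of
$X$ into cells, called the $a$-paving. It cuts one part of $X$ along the orbits of
the standard Iwahori subgroup $I$, and two other parts along the orbits of a
conjugate $I^{a}$. We give a new proof of the main result of that paper.

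\begin{maintheorem}[Lucarelli]
For $a = n-m$, every cell of the $a$-paving meets $X^{\gamma}$ in an affine
space, and these affine spaces pave $X^{\gamma}$.
\end{maintheorem}

Theorem \ref{precise} is the precise version. The proof rests on the observation
that the part of $X$ containing a lattice can be read off from the reduction of
the lattice modulo $\pi$. It follows that every cell is parametrized by a
triangular basis with three independent entries $x,y,z$. Only one fixed point
condition is non-linear, and it involves $z - \kappa xy$ for a constant
$\kappa \in F$. The equality $a = n-m$ allows us to use this expression as a
coordinate in place of $z$. Reduction modulo $\pi$ also tells us how to order the
cells.

Goresky, Kottwitz, and MacPherson \cite{GKM06} treated equivalued elements of
general reductive groups; here that is the case $m=n$. Lucarelli's proof
separates twelve types of vertices, follows individual points from $I$-orbits to
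$I^{a}$-orbits, makes a fixed point calculation for each type, and orders the
cells by means of galleries and convex hulls. The closest later work is that of
Chen \cite{Che14}, who generalized the method and obtained pavings for $GL(4)$,
along with further pavings for $GL(3)$; see also \cite{Che17}. Chen cuts Schubert
varieties into slices, retracts each slice to the affine Grassmannian of a Levi
subgroup, and realizes the fixed point sets as torsors under vector bundles. Our
argument is confined to $PGL(3)$, but it needs neither Lucarelli's case analysis
nor Chen's retractions and bundles. It uses row reduction and the fact that the
boundary of an orbit consists of orbits of smaller dimension.

No result of these papers is assumed, but several ideas come from them. The cells
are Lucarelli's, as is the idea of splitting one entry into a determined part and
a free part. The echelon bases of Lemma \ref{echelon} are classical, and Chen
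uses them in \cite[Proposition 2.2]{Che14} to impose a containment condition on
the lattices in an Iwahori orbit, much as we do in Lemma \ref{cells}. Our weights
are those of a Moy--Prasad filtration, as in \cite{GKM06} and \cite{Che14}.
Lemma \ref{estimate} is a numerical counterpart of the normalizer condition in
\cite[\S 3.1]{Che14}. What we add is a uniform description of Lucarelli's cells,
from which both the fixed points and the ordering can be read directly.

\section{Lattices, Cells, \& Precise Statement of the Theorem}

Let $e_{1},e_{2},e_{3}$ be the standard basis. We regard $X$ as the set of
$\ri$-lattices in $F^{3}$ up to scaling. Each class contains exactly one
\emph{normalized} lattice, meaning one with $L \subset \ri^{3}$ and
$L \not\subset \pi\ri^{3}$. For $L \subset \ri^{3}$, let $\bar{L}$ be the image of
$L$ in $k^{3} = \ri^{3}/\pi\ri^{3}$.

The lattices of colength $N$ in $\ri^{3}$ form a closed subvariety $X_{N}$ of a
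Grassmannian of subspaces of $\ri^{3}/\pi^{N+1}\ri^{3}$. As usual, $X$ is the
ind-variety obtained as the union of the $X_{N}$, and subvarieties carry their
reduced structure. All our maps are defined over $k$, and statements about points
hold over every extension of $k$.

For $\lambda \in \Z^{3}$ put $L_{\lambda} = \bigoplus_{i} \mi^{\lambda_{i}}e_{i}$.
The classes of these lattices are the \emph{vertices}, and we label them by the
$\lambda$ with $\min_{i} \lambda_{i} = 0$. For an integer $c \ge 0$ put
\[ I^{c} = \begin{bmatrix}
\ri^{\times} & \mi^{-c} & \mi^{-c} \\
\mi^{c+1} & \ri^{\times} & \ri \\
\mi^{c+1} & \mi & \ri^{\times}
\end{bmatrix}. \]
This is the conjugate of $I = I^{0}$ by $\operatorname{diag}(1,\pi^{c},\pi^{c})$.
Each $I^{c}$-orbit in $X$ contains exactly one vertex (see Lemma \ref{echelon}).

For $j = 1,2,3$, let $\Sigma_{j}$ be the union of the $I$-orbits of the vertices
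whose only zero coordinate is $\lambda_{j}$. Let $\Sigma_{4}$ be the union of the
$I$-orbits of the vertices with at least two zero coordinates. A \emph{cell} is a
non-empty intersection of some $\Sigma_{i}$ with an $I^{c}$-orbit, where
\begin{equation}\label{choice}
c = 0 \quad \text{for } i = 1,4, \qquad\qquad c = a \quad \text{for } i = 2,3.
\end{equation}

These are exactly the pieces of the $a$-paving. Indeed, in \cite{Luc03} the vertex
$\lambda$ has coordinates
$(s,t) = (\lambda_{2}-\lambda_{1}, \lambda_{3}-\lambda_{1})$. The sets $S$ and $T$
are the unions of the $I$-orbits with $s < \min(0,t)$ and with $t < \min(0,s)$
respectively, and $V$ is the rest of $X$. Hence
\[ S = \Sigma_{2}, \qquad T = \Sigma_{3}, \qquad V = \Sigma_{1} \cup \Sigma_{4}, \]
and our cells are the non-empty sets among
\[ S^{a}_{\lambda} = S \cap I^{a}L_{\lambda}, \qquad
   T^{a}_{\lambda} = T \cap I^{a}L_{\lambda}, \qquad
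   V^{0}_{\lambda} = V \cap IL_{\lambda}. \]

\begin{theorem}\label{precise}
Suppose that $a = n-m$.
\begin{itemize}
\item[(a)] Each cell $C$ contains exactly one vertex, and there is an isomorphism
of $C$ with an affine space that takes $X^{\gamma} \cap C$ to a coordinate subspace.
\item[(b)] The cells can be numbered $C_{0}, C_{1}, \ldots$ so that every union
$C_{0} \cup \dots \cup C_{h}$ is closed in $X$.
\end{itemize}
Consequently the $C_{h}$ form an affine paving of $X$, and the
$X^{\gamma} \cap C_{h}$ form an affine paving of $X^{\gamma}$.
\end{theorem}

\section{Understanding the Cells}

We first put coordinates on an $I^{c}$-orbit, and then find the cell inside the
orbit. For real numbers $\alpha$ and $\beta$, write $\range{\alpha}{\beta}$ for the
$k$-span of the powers $\pi^{r}$ with $r \in \Z$ and $\alpha \le r < \beta$. This
space is zero if there is no such $r$.

\subsection{Echelon Bases}

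Put
\[ \omega = \omega^{c} = \left( c + \tfrac{2}{3},\ \tfrac{1}{3},\ 0 \right), \]
and give the \emph{monomial} $\pi^{r}e_{i}$ the \emph{$c$-weight} $r + \omega_{i}$.
Distinct monomials have distinct weights. The \emph{leading monomial} of a
non-zero vector in $F^{3}$ is the monomial of least weight that occurs in it.
Comparing entries, we see that $I^{c}$ consists of the matrices whose $i$-th
column has leading monomial $e_{i}$ for each $i$. Such a matrix preserves the
leading monomial of every vector.

\begin{lemma}\label{echelon}
Every lattice lies in $I^{c}L_{\lambda}$ for exactly one $\lambda \in \Z^{3}$.
Name the three indices $j,p,q$ so that
\begin{equation}\label{order}
\lambda_{j} + \omega_{j} < \lambda_{p} + \omega_{p} < \lambda_{q} + \omega_{q},
\end{equation}
and scale so that $\lambda_{j} = 0$. Let $L(x,y,z)$ be the lattice with basis
\begin{equation}\label{basis}
b_{j} = e_{j} + xe_{p} + ze_{q}, \qquad
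b_{p} = \pi^{\lambda_{p}}(e_{p} + ye_{q}), \qquad
b_{q} = \pi^{\lambda_{q}}e_{q}.
\end{equation}
Then $(x,y,z) \mapsto L(x,y,z)$ is an isomorphism from the affine space
\begin{equation}\label{orbit ranges}
x \in \range{\omega_{j}-\omega_{p}}{\lambda_{p}}, \quad
y \in \range{\omega_{p}-\omega_{q}}{\lambda_{q}-\lambda_{p}}, \quad
z \in \range{\omega_{j}-\omega_{q}}{\lambda_{q}}
\end{equation}
onto the orbit $I^{c}L_{\lambda}$.
\end{lemma}

\begin{proof}
The leading monomials of the vectors in a lattice $L$ are the $\pi^{r}e_{i}$ with
$r \ge \lambda_{i}$, for a unique $\lambda \in \Z^{3}$. This $\lambda$ is constant
on $I^{c}$-orbits. Call the remaining monomials \emph{free}.

Start from a vector of $L$ with leading term $\pi^{\lambda_{i}}e_{i}$, and cancel
its other non-free monomials, in order of increasing weight, by subtracting
vectors of $L$. The process converges to a vector $b_{i} \in L$ all of whose
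non-leading monomials are free. There is only one such $b_{i}$, since no vector of
$L$ has a free leading monomial. Successive cancellation of leading terms also
shows that the $b_{i}$ generate $L$ over $\ri$. A non-leading monomial
$\pi^{r}e_{l}$ of $b_{i}$ satisfies
\[ \lambda_{i} + \omega_{i} < r + \omega_{l} < \lambda_{l} + \omega_{l}, \]
which says exactly that the $b_{i}$ have the form (\ref{basis}) with $x,y,z$ as in
(\ref{orbit ranges}). Conversely, for any such $x,y,z$, the matrix whose $i$-th
column is $\pi^{-\lambda_{i}}b_{i}$ lies in $I^{c}$ and takes $L_{\lambda}$ to
$L(x,y,z)$.

This proves the first assertion, and shows that our map is a bijective morphism
onto the orbit. For large $N$, the $b_{i}$ are rows of the reduced echelon form of
the $k$-space $L/\pi^{N}\ri^{3}$. The pivot positions are constant on the orbit,
so the coefficients of the $b_{i}$ are regular functions there. Thus the inverse
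map is a morphism too.
\end{proof}

\subsection{Reduction Modulo $\pi$}

The group $I$ preserves $\ri^{3}$ and acts on $k^{3}$ by upper triangular
matrices. So for normalized $L$ and $j \le 3$ we have
\begin{equation}\label{reduction}
\begin{aligned}
L \in \Sigma_{j} &\iff \bar{L} \text{ is spanned by one vector in }
   e_{j} + \textstyle\sum_{l<j} ke_{l}, \\
L \in \Sigma_{4} &\iff \dim \bar{L} \ge 2.
\end{aligned}
\end{equation}
Indeed, the four conditions on the right are $I$-invariant and mutually exclusive,
and each holds for the vertices of the corresponding set.

\begin{lemma}\label{cells}
Let $j \le 3$, and let $c$ be attached to $\Sigma_{j}$ by \textup{(\ref{choice})}.
An $I^{c}$-orbit meets $\Sigma_{j}$ if and only if its vertex $\lambda$ lies in
$\Sigma_{j}$. In that case $j$ is the first index in \textup{(\ref{order})}, and
the intersection consists of the $L(x,y,z)$ with
\begin{equation}\label{cell ranges}
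\begin{gathered}
x \in \range{\omega^{0}_{j}-\omega^{0}_{p}}{\lambda_{p}}, \qquad
z \in \range{\omega^{0}_{j}-\omega^{0}_{q}}{\lambda_{q}}, \\
y \in \range{\max(\omega_{p}-\omega_{q},\, 1-\lambda_{p})}{\lambda_{q}-\lambda_{p}}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{choice}), $\omega_{j} = \omega^{0}_{j}$ and
$\omega_{l} \ge \omega^{0}_{l}$ for all $l$. In particular (\ref{cell ranges})
defines a linear subspace of (\ref{orbit ranges}).

Let $L \in \Sigma_{j}$ be normalized. By (\ref{reduction}), $e_{j}$ has the least
$0$-weight among the monomials that occur in vectors of $L$. It therefore also has
the least $c$-weight. So Lemma \ref{echelon} applies to $L$ without rescaling, with
$j$ as the first index and $\lambda_{j} = 0$.

Now consider any $L(x,y,z)$ in the orbit of $L$. The vectors $b_{p}$ and $b_{q}$
have no $e_{j}$-component. Hence, by (\ref{reduction}), $L(x,y,z)$ is a normalized
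lattice in $\Sigma_{j}$ if and only if $e_{j}$ is the leading monomial of $b_{j}$
for the $0$-weights and $b_{p}, b_{q} \in \pi\ri^{3}$. The first condition gives
the stated bounds on $x$ and $z$. The second says that
$\lambda_{p}, \lambda_{q} \ge 1$ and $v(y) \ge 1 - \lambda_{p}$.
\end{proof}

A cell in $\Sigma_{4}$ is a whole $I$-orbit, so it is given by
(\ref{orbit ranges}) with $\omega = \omega^{0}$. Its vertex has two zero
coordinates and $0 \le \omega^{0}_{l} < 1$ for all $l$. Therefore
$\lambda_{j} = \lambda_{p} = 0$, and $x = 0$ throughout the cell.

We now know that every cell is an affine space containing exactly one vertex. In
each cell $x,y,z$ vary independently, and $z$ runs through
$\range{\omega^{0}_{j}-\omega^{0}_{q}}{\lambda_{q}}$.

\section{Proof of the Main Theorem}

This section proves part (a) of Theorem \ref{precise}, and the next proves part
(b). Fix a cell $C$ with the coordinates above, and put
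\[ \kappa = \frac{u_{p}-u_{j}}{u_{q}-u_{j}}. \]

\subsection{Equations for the Fixed Points}

Since $\det\gamma$ is a unit, $\gamma$ fixes the class of $L = L(x,y,z)$ if and
only if $\gamma L \subset L$, that is, if and only if $(\gamma - u_{i})b_{i} \in L$
for each $i$. We have $(\gamma - u_{q})b_{q} = 0$ and
\[ (\gamma - u_{p})b_{p} = \pi^{\lambda_{p}}(u_{q}-u_{p})\,ye_{q}, \qquad
   (\gamma - u_{j})b_{j} = (u_{p}-u_{j})\,xe_{p} + (u_{q}-u_{j})\,ze_{q}. \]
By (\ref{basis}), a vector $\xi e_{p} + \eta e_{q}$ lies in $L$ exactly when
$v(\xi) \ge \lambda_{p}$ and $v(\eta - \xi y) \ge \lambda_{q}$. Thus
$X^{\gamma} \cap C$ is defined by
\begin{equation}\label{fixed}
v(x) \ge \lambda_{p} - r_{jp}, \qquad
v(y) \ge \lambda_{q} - \lambda_{p} - r_{pq}, \qquad
v(z - \kappa xy) \ge \lambda_{q} - r_{jq}.
\end{equation}

\subsection{A Change of Variables}

The following estimate is the only place where we use $a = n-m$.

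\begin{lemma}\label{estimate}
At every point of $C$ we have $v(\kappa xy) \ge \omega^{0}_{j} - \omega^{0}_{q}$.
\end{lemma}

\begin{proof}
If $C \subset \Sigma_{4}$, then $x = 0$. Otherwise $C \subset \Sigma_{j}$, and the
number
\[ r_{jl} + \omega_{l} - \omega^{0}_{l} \]
is the same for the two indices $l \ne j$. Indeed, when $j = 1$ both values are
$m$, and when $j = 2$ or $3$ the values are $m + a$ and $n$. So
(\ref{cell ranges}) gives
\[ v(\kappa xy) \ge (r_{jp} - r_{jq}) + (\omega^{0}_{j} - \omega^{0}_{p})
   + (\omega_{p} - \omega_{q}) = \omega^{0}_{j} - \omega^{0}_{q}. \qedhere \]
\end{proof}

Let $f(x,y)$ be the Laurent series $\kappa xy$ with its terms of degree at least
$\lambda_{q}$ removed. Its coefficients are polynomials in those of $x$ and $y$.
By Lemma \ref{estimate}, it lies in the space
$\range{\omega^{0}_{j}-\omega^{0}_{q}}{\lambda_{q}}$ through which $z$ runs.
Therefore
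\[ (x,y,z) \longmapsto (x,y,z'), \qquad z' = z - f(x,y), \]
is an automorphism of the affine space $C$. Since
$z' \equiv z - \kappa xy \pmod{\mi^{\lambda_{q}}}$ and $r_{jq} \ge 0$, the last
condition in (\ref{fixed}) is equivalent to $v(z') \ge \lambda_{q} - r_{jq}$. Each
of the three conditions now says that certain coefficients of $x$, $y$, or $z'$
vanish. This proves Theorem \ref{precise}(a). \qed

\medskip

The dimensions can be read off as well. If $x,y,z$ run through spaces of dimensions
$d_{x},d_{y},d_{z}$, then
\[ \dim (X^{\gamma} \cap C) = \min(r_{jp},d_{x}) + \min(r_{pq},d_{y}) + \min(r_{jq},d_{z}). \]
For example, a vertex $(s,t)$ of $S$ with $t < a$ has $\lambda = (-s,0,t-s)$ and
$(j,p,q) = (2,3,1)$. The formula gives
$\min(n,t-s-1) + \min(m,a-t,-s-1) + \min(m,-s)$, in agreement with the value for
type $3^{a}$ in \cite{Luc03}.

\section{Topology of the Decomposition}

Let $D_{N,i}$ be the set of points of $\Sigma_{i}$ whose normalized lattice has
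colength $N$ in $\ri^{3}$. Order these sets lexicographically by $(N,i)$. By
(\ref{reduction}), the union of $D_{N,i}$ and its predecessors is
$X_{0} \cup \dots \cup X_{N-1} \cup Z$, where $Z = X_{N}$ if $i = 4$, and
\[ Z = \{ L \in X_{N} : \dim \bar{L} \le 1 \text{ and }
   \bar{L} \subset ke_{1} + \dots + ke_{i} \} \]
if $i \le 3$. (The points of $X_{N}$ with $\bar{L} = 0$ already lie in $X_{N-3}$.)
This union is closed, because $Z$ is defined in $X_{N}$ by the vanishing of minors
and entries of the linear map $L/\pi^{N+1}\ri^{3} \to k^{3}$.

By (\ref{basis}), the normalized lattices in the cell of a vertex $\lambda$ all
have colength $\lambda_{1} + \lambda_{2} + \lambda_{3}$. So $D_{N,i}$ is a finite
union of cells, and these are its intersections with orbits of a single group
$I^{c}$. An orbit of an algebraic group is locally closed, and its boundary is a
union of orbits of smaller dimension \cite[I.1.8]{Bor91}. This applies to $I$,
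which acts on each $X_{N}$ through an algebraic group, and hence to its conjugate
$I^{c}$.

List the cells in $D_{N,i}$ by increasing dimension of the $I^{c}$-orbits that
contain them, breaking ties arbitrarily. The union of any initial segment of this
list is closed in $D_{N,i}$. Together with the predecessors of $D_{N,i}$, it
therefore forms a closed subset of $X$. Concatenating the lists proves Theorem
\ref{precise}(b), and with it the Main Theorem. \qed

\end{document}
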